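\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}

\title[Denominators of the secant Dirichlet series]
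{A von Staudt--Clausen theorem for the secant Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berndt and Straub, and independently Charollois and Greenberg, proved that
$\sum_{m\geqslant1}\sec(\pi m\sqrt r)/m^k$ is a rational multiple of $\pi^k$
for even $k$. We sharpen this to a theorem of von Staudt--Clausen type,
answering a question of Lal\'{\i}n, Rodrigue and Rogers. For a nonsquare
integer $r>0$, normalize the value like a Bernoulli number and add an explicit
sum $\sum e_p/p$ over primes. The denominator of the result divides a number
$U_{k-1}$ defined by Pell's equation. A corresponding bound holds at every real
quadratic irrationality. We give a finite formula for the remaining fractional
part at each prime, and show that the bound is optimal in two senses. For each
$k$, it is attained for infinitely many $r$. For each $r$, and all primes $p$
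outside a set of density zero, its $p$-part is attained along an arithmetic
progression of $k$. The last statement rests on a nonvanishing theorem for
partial Hecke $L$-values.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the arithmetic of the secant Dirichlet series
\[
\psi_k(\tau)=\sum_{m=1}^\infty\frac{\sec(\pi m\tau)}{m^k},
\]
where $k$ is a positive even integer. Lal\'{\i}n, Rodrigue and Rogers
\cite{lrr} introduced this series and conjectured that
$\psi_k(\sqrt r)\in\pi^k\Q$ for positive integers $r$. Berndt and Straub
\cite[Theorem 3.4]{bs} proved the conjecture, with $r$ allowed to be rational.
Independently, Charollois and Greenberg \cite{cg} showed that
$\psi_k(\tau)\in\pi^k\Q(\tau)$ for all real quadratic $\tau$, and expressed
these values by generalized Dedekind sums. Straub \cite{straub} then replaced
the secant by any product of the elementary trigonometric functions.

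None of these papers determines the denominators that occur. Since
$\psi_k(0)=\zeta(k)$, the numbers
\[
\cB_k(\tau)=-\frac{2\,k!}{(\pi i)^k}\,\psi_k(\tau)
\]
generalize $\cB_k(0)=2^kB_k$, where $B_k$ is a Bernoulli number, and
\cite{lrr} ends by asking whether they satisfy an analogue of the von
Staudt--Clausen theorem. It is observed there that the obvious guess fails. For
$r=6$ and $k=20$, the prime $7$ appears in the denominator although $7-1$ does
not divide $20$.

We answer this question. In Section \ref{sec:fun}, we subtract a polynomial
from $\cB_k$ so that its functional equations acquire integer coefficients. In
Section \ref{sec:den}, this turns the rationality theorem into an integrality
theorem, valid at every real quadratic irrationality and sharp for every $k$.
The polynomial is analyzed in Section \ref{sec:vsc}. For a nonsquare integer
$r>0$, the outcome is that
\begin{equation}\label{eq:main}
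\cB_k(\sqrt r)+\sum_{2<p\leqslant k+1}\frac{e_p}{p}\ \in\ \frac1{U_{k-1}}\,\Z .
\end{equation}
Here $U_n$ is the largest integer with $\eps^n\equiv1$ modulo
$2U_n\Z[\sqrt r]$, for a certain unit $\eps$. If $r$ is a square modulo $p$,
then $e_p$ is $1$ or $0$ according as $p-1$ divides $k$ or not, just as for
Bernoulli numbers. Otherwise $e_p$ involves an Euler number and the base $p$
digits of $k$ modulo $p^2-1$. This accounts for the prime $7$ above.

The rest of the paper concerns the odd primes dividing some $U_{k-1}$, which we
call \emph{resonant}. In Section \ref{sec:orbit}, we compute the polar part of
$\cB_k$ at such a prime from finitely many integers that do not depend on $k$.
We also treat the prime $2$ there. An example shows that a resonant prime can
cancel from \eqref{eq:main} for all $k$. In Sections \ref{sec:hecke} and
\ref{sec:almost}, we relate the integers to partial Hecke $L$-values and prove
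that this is exceptional. For each $r$, every resonant prime outside a set of
density zero occurs to the full power allowed by \eqref{eq:main} along an
arithmetic progression of $k$. In particular, a positive proportion of all
primes occur to unbounded powers, whereas Bernoulli numbers have squarefree
denominators.

Sharp denominators for partial zeta values of real quadratic fields, which are
also built from periods of Eisenstein series, have been studied by O'Sullivan
\cite{osullivan} and by Bekki and Sakamoto \cite{bekki}. Those denominators are
bounded independently of the field, and nothing like $U_{k-1}$ appears. A
complex-analytic link between the cotangent series and Hecke $L$-values is due
to Arakawa \cite{arakawa}.

Throughout, $\tau$ is a real quadratic irrationality, so that $\psi_k(\tau)$
converges absolutely \cite[Theorem 1]{lrr}. We put $K=\Q(\tau)$ and
$\cL=\Z+\Z\tau$, and denote conjugation and norm in $K$ by $x'$ and $N(x)$.
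When $k$ and $n$ appear together, $n=k-1$.

\section{An integral form of the functional equation}\label{sec:fun}

Write $[z^n]g(z)$ for the coefficient of $z^n$ in $g(z)$. Besides having period
$2$, the secant series satisfies
\begin{equation}\label{eq:fe}
(2\tau+1)^n\psi_k\Bigl(\frac{\tau}{2\tau+1}\Bigr)-\psi_k(\tau)
=\pi^k[z^n]\frac{\sin(\tau z)}{\sin(z)\sin((2\tau+1)z)} .
\end{equation}
This is the functional equation of \cite{lrr}, in the form given in
\cite[Section 2]{bs}. Define the Euler numbers by $\sech z=\sum E_jz^j/j!$, and
put
\begin{gather*}
P_k(\tau)=k!\,[z^n]\coth(z)\sech(\tau z)
=\sum_{j\text{ even}}\binom kj2^jB_jE_{k-j}\tau^{k-j},\\
\Delta_k(\tau)=\frac{\cB_k(\tau)-P_k(\tau)}{k}.
\end{gather*}
For a basis $\omega_1,\omega_2$ of $K$ we write
$\Delta_k(\omega_1,\omega_2)=\omega_1^n\Delta_k(\omega_2/\omega_1)$. Finally,
let
\begin{equation}\label{eq:F}
F(x,y)=\tanh x\,\sech y+\sech x\,\tanh y
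=\frac{2\sinh\frac{x+y}2\cosh\frac{y-x}2}{\cosh x\cosh y}.
\end{equation}

\begin{theorem}\label{thm:fun}
We have
\begin{align*}
\Delta_k(\omega_1+2\omega_2,\omega_2)&=\Delta_k(\omega_1,\omega_2),\\
\Delta_k(\omega_1,\omega_2+2\omega_1)&=\Delta_k(\omega_1,\omega_2)
+n!\,[z^n]F\bigl(\omega_2z,(\omega_2+2\omega_1)z\bigr).
\end{align*}
\end{theorem}

\begin{proof}
By homogeneity, we may take $(\omega_1,\omega_2)=(1,\tau)$. Replace $z$ by $iz$
in \eqref{eq:fe} and use
\[
\frac{-2\sinh(\tau z)}{\sinh(z)\sinh((2\tau+1)z)}
=\sech(\tau z)\bigl(\coth((2\tau+1)z)-\coth z\bigr).
\]
This shows that $(2\tau+1)^ng(\tau/(2\tau+1))-g(\tau)$ is the same for
$g=\cB_k$ as for $g=P_k$, which is the first claim. Since $\cB_k$ has period
$2$,
\[
\Delta_k(\tau+2)-\Delta_k(\tau)
=n!\,[z^n]\coth(z)\bigl(\sech(\tau z)-\sech((\tau+2)z)\bigr).
\]
The second claim now follows from
$\cosh y-\cosh x=2\sinh\frac{x+y}2\sinh\frac{y-x}2$.
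\end{proof}

The first identity is implicit in \cite[Section 8.2]{bs}, where it is traced
back to Ramanujan. What matters for us is that the pole of $\coth z$, and with
it every Bernoulli number, has disappeared from the second.

Recall that the \emph{Hurwitz series} $\sum a_jz^j/j!$, with the $a_j$ in a
given commutative ring, form a ring. The functions $\sinh z$, $\cosh z$,
$\sech z$ and $\tanh z$ are Hurwitz series over $\Z$.

\section{Denominators at real quadratic irrationals}\label{sec:den}

The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate the
group $\Gamma$ of matrices in $\Gamma(2)$ with diagonal entries congruent to
$1$ modulo $4$. This group is torsion-free and of finite index in
$\mathrm{SL}_2(\Z)$, so the stabilizer of $\tau$ in $\Gamma$ is infinite
cyclic. Let $\gamma$ be the generator for which
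\[
\gamma\binom\tau1=\eps\binom\tau1,\qquad|\eps|>1 .
\]
Then $\eps$ is a unit of norm $1$, possibly negative.

Write $\gamma$ as a word in $A^{\pm1}$ and $B^{\pm1}$. This gives a sequence of
moves $\omega_2\mapsto\omega_2\pm2\omega_1$ and
$\omega_1\mapsto\omega_1\pm2\omega_2$ that leads from $(1,\tau)$ to
$(\eps,\eps\tau)$ through bases of $\cL$. Let
$\tau=u_0,u_1,\dots,u_l=\eps\tau$ be the successive values of $\omega_2$, and
let $\sigma_j=\pm1$ be the sign in the move from $u_{j-1}$ to $u_j$. Put
\begin{equation}\label{eq:C}
C(z)=\sum_{j=1}^l\sigma_jF(u_{j-1}z,u_jz)=\sum_{n\text{ odd}}c_n\frac{z^n}{n!}.
\end{equation}

\begin{theorem}\label{thm:int}
For every real quadratic irrationality $\tau$ and every even $k>0$,
\[
(\eps^n-1)\Delta_k(\tau)=c_n\in2\,(\Z+\Z\tau+\dots+\Z\tau^n).
\]
\end{theorem}

\begin{proof}
Adding up Theorem \ref{thm:fun} over the moves gives
$\Delta_k(\eps,\eps\tau)-\Delta_k(1,\tau)=c_n$. As $(u_j\pm u_{j-1})/2\in\cL$,
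the last expression in \eqref{eq:F} shows that $c_n/2$ is an integral form of
degree $n$ in elements of $\cL$.
\end{proof}

Suppose that $\tau=\sqrt r$, with $r=a/b$ in lowest terms. Then
$\eps=\pm(x+y\sqrt{ab})$, where $(x,y)$ is the least positive solution of
$x^2-aby^2=1$ with $y$ even, and $\pm x\equiv1\pmod4$. For odd $n$, write
$\eps^n=x_n+y_n\sqrt r$ with integers $x_n,y_n$, and define the integer
\[
U_n=\tfrac12\gcd(x_n-1,\,y_n).
\]

\begin{corollary}\label{cor:int}
If $r=a/b$ is a positive rational number and not a square, then
$b^{k/2-1}U_{k-1}\Delta_k(\sqrt r)\in\Z$.
\end{corollary}

\begin{proof}
The same moves applied to $(1,-\sqrt r)$ show that $\Delta_k(-\sqrt r)$ is the
conjugate of $\Delta_k(\sqrt r)$. Since $\Delta_k$ is an even function,
$\Delta_k(\sqrt r)$ is rational, as in \cite{bs}. By Theorem \ref{thm:int},
both $(x_n-1)\Delta_k(\sqrt r)$ and $y_n\Delta_k(\sqrt r)$ therefore lie in
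$2b^{1-k/2}\Z$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every even $k>0$, there are infinitely many nonsquare integers $r>0$ such
that the denominator of $\Delta_k(\sqrt r)$ is exactly $U_{k-1}$. If
$k\geqslant4$, these denominators are unbounded.
\end{theorem}

\begin{proof}
We use the family $r=2\lambda(2\lambda+1)$ from \cite{lrr}, where $\lambda$ is
a positive integer and $\eps=4\lambda+1+2\sqrt r$. Through
$X+X^{-1}=8\lambda+2$, we identify polynomials in $\lambda$ with Laurent
polynomials invariant under $X\mapsto X^{-1}$. Put
\begin{align*}
H(X)&=X^nP_k\bigl(\tfrac{1-X^{-1}}2\bigr)-P_k\bigl(\tfrac{X-1}2\bigr)\\
&=\sum_{j\text{ even}}\binom kj2^jB_jE_{k-j}
\bigl(\tfrac{X-1}2\bigr)^{k-j}(X^{j-1}-1).
\end{align*}
Since $H(X^{-1})=-X^{-n}H(X)$, both
\[
V=\frac{X^n-1}{(X-1)X^{(n-1)/2}}\quad\text{and}\quad
H_0=\frac{H(X)}{(X-1)X^{(n-1)/2}}
\]
are polynomials in $\lambda$. The polynomial $V$ has integer coefficients,
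degree $k/2-1$, and odd values. Moreover $U_n=V(\lambda)$, because
$(\eps-1)/2=2\lambda+\sqrt r$ is a primitive element of $\Z[\sqrt r]$.

The matrix $B$ maps $\sqrt r+2\lambda=(\eps-1)/2$ to
$\sqrt r-2\lambda=(1-\eps^{-1})/2$. The first identity of Theorem
\ref{thm:fun} thus gives $(\eps^n-1)\cB_k(\sqrt r)=H(\eps)$. Hence
$\Delta_k(\sqrt r)=V^*(\lambda)/V(\lambda)$, where
$V^*=(H_0-VP_k(\sqrt r))/k\in\Q[\lambda]$ takes integer values by Corollary
\ref{cor:int}.

A common zero of $V$ and $V^*$ would yield an $n$th root of unity $\zeta\ne1$
with $H(\zeta)=0$. But $\zeta-1$ and $E_k$ are $2$-adic units. So the term
$j=0$ of $H(\zeta)$ has $2$-adic valuation $-k$, while a term with
$j\geqslant2$ has valuation at least $2j-1-k$. Therefore $V$ and $V^*$ are
coprime, and $\gcd(V(\lambda),V^*(\lambda))$ divides a fixed odd integer $D$.
If $D\mid2\lambda+1$, then $8\lambda+2\equiv-2$, so
$V(\lambda)\equiv\pm1\pmod D$ and the greatest common divisor is $1$.
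\end{proof}

\section{The von Staudt--Clausen theorem}\label{sec:vsc}

Let $r>0$ be a rational number that is not a square, and let $p$ be an odd
prime not dividing its denominator. If $r$ is a square modulo $p$, possibly
zero, put $e_p=1$ when $p-1$ divides $k$, and $e_p=0$ otherwise. If $r$ is not
a square modulo $p$, write the least nonnegative residue of $k$ modulo $p^2-1$
as $k_0+k_1p$ with $0\leqslant k_0,k_1<p$, and put
\[
e_p=\begin{cases}
\chi_{-4}(p),&\text{if }k_0+k_1=0,\\
0,&\text{if }0<k_0+k_1<p-1,\\
1,&\text{if }k_0+k_1=p-1,\\
E_k\dbinom{k_0}{p-1-k_1}(4r)^{(k_0+k_1-p+1)/2},&\text{if }k_0+k_1>p-1.
\end{cases}
\]
Here $\chi_{-4}$ is the nonprincipal character modulo $4$. Note that $e_p=0$
for $p>k+1$.

\begin{theorem}\label{thm:vsc}
With $r$ and $p$ as above, both $P_k(\sqrt r)+e_p/p$ and
$U_{k-1}(\cB_k(\sqrt r)+e_p/p)$ are $p$-integral. If $r$ is an integer, then
\[
U_{k-1}\Bigl(\cB_k(\sqrt r)+\sum_{2<p\leqslant k+1}\frac{e_p}p\Bigr)\in\Z .
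\]
\end{theorem}

\begin{proof}
The coefficients of $P_k$ are $2$-integral. By Corollary \ref{cor:int}, it
therefore suffices to show that $pP_k(\sqrt r)\equiv-e_p\pmod p$. We compute in
$\FF_{p^2}$, with $\tau^2=r$ and $0^0=1$.

The sum $S_j=\sum_{a\in\FF_p}a^j$ is $-1$ if $j$ is a positive multiple of
$p-1$, and $0$ otherwise. The classical von Staudt--Clausen theorem gives
$p\,2^jB_j\equiv S_j$. As Hurwitz series modulo $p$, we have $\cosh(pz)\equiv1$
and hence
\[
\sech z\equiv\frac{\cosh(pz)}{\cosh z}=\sum_{j=0}^{p-1}(-1)^je^{(p-1-2j)z}.
\]
Thus $E_j\equiv\sum_{b\in\FF_p}s(b)b^j$, where $s(0)=\chi_{-4}(p)$ and
$\sum_bs(b)=1$. In particular, $E_k\equiv1-\chi_{-4}(p)$ if $p-1$ divides $k$.
It follows that
\[
pP_k(\tau)\equiv\sum_{a,b\in\FF_p}s(b)(a+b\tau)^k=\chi_{-4}(p)S_k+E_kT_k,
\qquad T_k=\sum_{a\in\FF_p}(a+\tau)^k .
\]
If $\tau\in\FF_p$, then $T_k=S_k$ and the right-hand side is $S_k=-e_p$.

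Otherwise $\tau^p=-\tau$, so $(a+\tau)^k=(a+\tau)^{k_0}(a-\tau)^{k_1}$. This is
a polynomial in $a$ of degree less than $2p-2$, and $-T_k$ is its coefficient
of $a^{p-1}$. Translating $a$ does not change this coefficient, because $p$
divides $\binom j{p-1}$ for $p\leqslant j<2p-2$. Hence $-T_k$ is the
coefficient of $a^{p-1}$ in $(a+2\tau)^{k_0}a^{k_1}$. It is zero if
$k_0+k_1<p-1$, and $\binom{k_0}{p-1-k_1}(2\tau)^{k_0+k_1-p+1}$ otherwise. Since
$k\equiv k_0+k_1\pmod{p-1}$, we obtain $-e_p$ in each of the four cases.
\end{proof}

\begin{example}
For $r=6$ we have $\eps=5+2\sqrt6$ and $U_1,U_3,U_5=1,11,109$. Here
\begin{gather*}
\cB_2(\sqrt6)+\tfrac13=3,\qquad
\cB_4(\sqrt6)+\tfrac13+\tfrac15=-\tfrac{28}{11},\\
\cB_6(\sqrt6)+\tfrac13+\tfrac17=\tfrac{1082}{109}.
\end{gather*}
The numbers examined in \cite{lrr} are $-3^{k/2-1}U_{k-1}\cB_k(\sqrt6)$. By
Theorem \ref{thm:vsc}, a prime $p>3$ divides their denominator exactly when
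$p\nmid e_p$. Now $6$ is not a square modulo $7$, and $E_k$ is never divisible
by $7$ for even $k$. So $7$ appears exactly when $6\mid k$ or
\[
k\equiv20,26,32,34,38,40,44,46\pmod{48}.
\]
The anomaly found in \cite{lrr} is the first entry of this list.
\end{example}

\section{Polar parts at resonant primes}\label{sec:orbit}

To go beyond Theorem \ref{thm:vsc}, we need $c_n$ modulo $\eps^n-1$. For this
we read $C(z)$ as the generating function of a measure, as is done in the
construction of $p$-adic $L$-functions; compare \cite{cd}.

Let $\mathcal G$ be a finite abelian group of odd exponent $m$. For
$x\in\mathcal G$, define elements of the group ring $\Z[\mathcal G]$ by
\[
\sech[x]=\sum_{j=0}^{m-1}(-1)^j[(m-1-2j)x],\qquad\tanh[x]=[x]\sech[x]-1 .
\]
The first is characterized by $([x]+[-x])\sech[x]=2$. Hence both are compatible
with homomorphisms, $\sech[x]$ is even in $x$, and $\tanh[x]$ is odd. Define
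$F([x],[y])$ by the first expression in \eqref{eq:F}. Given a homomorphism
$\cL\to\mathcal G$, we define integers $\mu(x)$ by
\[
\sum_{x\in\mathcal G}\mu(x)[x]=\sum_{j=1}^l\sigma_jF([u_{j-1}],[u_j]).
\]
Then $\mu(-x)=-\mu(x)$, and $\mu$ on a quotient of $\mathcal G$ is obtained by
summing over fibers. The \emph{mass} of a subset $O\subseteq\mathcal G$ is
$\mu(O)=\sum_{x\in O}\mu(x)$.

Let $\fp$ be a prime of $K$ above an odd prime $p$, with valuation $v$,
completed local ring $\cO_\fp$ and norm $q$. We assume that $\tau\in\cO_\fp$,
so that $\mu$ is defined on every $\cO_\fp/\fp^f$.

\begin{lemma}\label{lem:moment}
Let $f\geqslant1$, and let $x$ run through any representatives of
$\cO_\fp/\fp^f$. Then, for odd $n$,
\[
c_n\equiv\sum_x\mu(x)x^n\pmod{n\fp^f}.
\]
\end{lemma}

\begin{proof}
Let $a=f+v(n)$. The map $[x]\mapsto e^{xz}$ is a ring homomorphism from
$\Z[\cO_\fp/\fp^a]$ to the Hurwitz series over $\cO_\fp/\fp^a$. It sends
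$\sech[x]$ to $\sech(xz)$ and $\tanh[x]$ to $\tanh(xz)$. So the congruence
holds when $x$ runs modulo $\fp^a$. Since $v(p)\leqslant2\leqslant p-1$, a
congruence $x\equiv y\pmod{\fp^t}$ with $t\geqslant1$ implies
$x^p\equiv y^p\pmod{p\fp^t}$. Hence $x^n$ modulo $\fp^a$ depends only on $x$
modulo $\fp^f$, and we may collect terms.
\end{proof}

Let $d$ be the order of $\eps$ modulo $\fp$, and put $f=v(\eps^{pd}-1)-v(p)$.
Unless $p=3$ ramifies, this is simply $v(\eps^d-1)$. By an \emph{orbit} we mean
an orbit under multiplication by $\eps$.

\begin{theorem}\label{thm:orbit}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] Let $O$ run through the orbits modulo $\fp^f$, with representatives
$x_O$. For every even $k>0$,
\[
\Delta_k(\tau)\equiv\frac1{\eps^{k-1}-1}\sum_O\mu(O)\,x_O^{k-1}\pmod{\cO_\fp}.
\]
\item[(b)] The valuations $v(\cB_k(\tau))$ are unbounded below if and only if
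some orbit modulo $\fp$ has nonzero mass.
\item[(c)] If some orbit modulo $\fp$ has mass prime to $p$, then there is an
odd multiple $n_0$ of $d$ such that $v(\Delta_k(\tau))=-v(\eps^{k-1}-1)$
whenever $k-1\equiv n_0\pmod{q-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $v(\eps^n-1)\leqslant f+v(n)$ for all $n$. The last step in
the proof of Lemma \ref{lem:moment} gives $1\leqslant v(\eps^d-1)\leqslant f$.
This settles the case $p\nmid n$, and the case $d\nmid n$ is trivial. If
$pd\mid n$, then equality holds, because $v(\eps^{pd}-1)>v(p)/(p-1)$.

For (a), apply Lemma \ref{lem:moment} with representatives $\eps^jx_O$, and
reduce modulo $\eps^n-1$.

Next, let $\omega(x)$ be the Teichm\"uller representative of $x\in\FF_q$, and
put $Z_n=\sum_x\mu(x)\omega(x)^n$ for $n\geqslant1$. This depends only on $n$
modulo $q-1$ and vanishes for even $n$. For odd $n$, the lemma gives
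\begin{equation}\label{eq:Z}
c_n\equiv Z_n\pmod{n\fp}.
\end{equation}
We have $\mu(0)=0$, and the $\omega^n$ with $d\mid n$ are the characters of
$\FF_q^\times/\langle\eps\rangle$, a group of order prime to $p$. Hence all
orbits modulo $\fp$ have mass zero if and only if $Z_n=0$ for all multiples $n$
of $d$. The same equivalence holds modulo $\fp$, and with \eqref{eq:Z} it
proves (c).

For (b), recall that $\cB_k=P_k+k\Delta_k$ and $v(P_k(\tau))\geqslant-v(p)$. If
$d\nmid n$, then $\Delta_k(\tau)$ is integral at $\fp$. If $Z_n=0$, then
$v(\Delta_k(\tau))\geqslant1-f$ by \eqref{eq:Z}. Conversely, suppose that
$Z_{n_0}\ne0$ with $d\mid n_0$. Let $n\equiv n_0\pmod{q-1}$ be divisible by
increasing powers of $p$. Then $v(c_n)=v(Z_{n_0})$ eventually, $k$ is a unit,
and $v(\eps^n-1)\to\infty$.
\end{proof}

\begin{example}
Let $\tau=\sqrt2$ and $p=5$. Then $\gamma=AB^{-1}A$, $\eps=-3-2\sqrt2$, $d=3$
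and $f=1$. Modulo $5$, the orbits of $\pm\sqrt2$ have mass $\pm4$, those of
$\pm2\sqrt2$ have mass $\mp4$, and all others have mass $0$. Thus
\[
\Delta_k(\sqrt2)\equiv\frac{8(1-2^n)(\sqrt2)^n}{\eps^n-1}\pmod{\cO_\fp}.
\]
As $2^n\not\equiv1\pmod5$ for odd $n$, the full power of $5$ in $U_{k-1}$
occurs in the denominator for every $k$.
\end{example}

\begin{example}\label{eg:34}
Let $\tau=\sqrt{34}$ and $p=3$. Then $\gamma=A^3B^{-3}A^3$ and
$\eps=-35-6\sqrt{34}$, so $3\mid U_n$ for all odd $n$. The prime $3$ splits,
and $d=f=1$. During each block $A^3$, the $u_j$ travel once around
$\cO_\fp/\fp=\FF_3$. The block contributes
\[
F([0],[1])+F([1],[-1])+F([-1],[0])=0,
\]
since $F$ is symmetric and odd. Hence $\Delta_k(\sqrt{34})$ is $3$-integral for
every $k$.
\end{example}

\begin{remark}\label{rk:two}
For $\tau=\sqrt r$ with $r$ an integer, there is also a finite formula at the
prime $2$. The Hurwitz series whose coefficients tend to zero $2$-adically form
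a ring, which contains $e^{2uz}$ and $\tanh(uz)$ for $u\in\cL$. As
$\sech x=e^x(1-\tanh x)$ and $u_j\in\tau+2\cL$, we obtain
$C(z)=e^{\tau z}\sum a_jz^j/j!$ with $a_j\to0$. Also $(\eps^n-1)/(\eps-1)$ is a
$2$-adic unit for odd $n$. So, with $j_0$ independent of $k$,
\[
\Delta_k(\sqrt r)\equiv\frac1{\eps^n-1}\sum_{j\leqslant j_0}\binom nj
a_j(\sqrt r)^{n-j}\pmod{\Z_2[\sqrt r]}.
\]
The polar part of $\cB_k(\sqrt r)$ at $2$ is therefore periodic in $k$ if $r$
is odd, and eventually zero if $r$ is even.
\end{remark}

\section{Masses of orbits and Hecke \texorpdfstring{$L$}{L}-values}
\label{sec:hecke}

From now on, $\tau=\sqrt r$ for a fixed nonsquare integer $r>0$, and implied
constants may depend on $r$. The order $\cR=\Z[2\sqrt r]$ has unit group
$\pm\langle\eps\rangle$, since $-1$ is not a norm modulo $4$. It carries the
multiplicative function
\[
\theta(a+2b\sqrt r)=\chi_{-4}(a),
\]
and $\theta(\eps)=1$. Primes not dividing $2r$ will be viewed as ideals of
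$\cR$, of $\cL$, or of the maximal order, as convenient.

Let $p\nmid2r$ and $\fp\mid p$. The conjugate of $\eps^n-1$ is a unit multiple
of $\eps^n-1$, so
\begin{equation}\label{eq:vU}
v(\eps^n-1)=v(U_n)\qquad\text{for odd }n.
\end{equation}
Thus $p$ is resonant exactly when $d$ is odd. We assume this throughout the
section. Every nonzero orbit in $\cL/p\cL$ has $d$ elements.

Let $\langle\,,\rangle$ be the alternating form on $\cL$ with
$\langle1,\sqrt r\rangle=1$. It is invariant under $\eps$. With $\mu$ taken on
$\cL/p\cL$, put
\[
\hat\mu(y)=\sum_x\mu(x)e^{2\pi i\langle y,x\rangle/p},\qquad
W(y)=\sum_{j=0}^{d-1}\hat\mu(\eps^jy).
\]
For $y\notin p\cL$, we compare $W(y)$ with the partial $L$-value
\begin{equation}\label{eq:Lambda}
\Lambda(y)=\lim_{t\to\infty}
\sum_{\substack{w\in\cR/\langle\eps\rangle,\ |N(w)|<t\\
w\in\langle\eps\rangle y+p\cL}}\frac{\theta(w)}{N(w)} .
\end{equation}
The telescoping argument below and the next lemma are due to Sczech
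\cite{sczech}. We include a short proof of the lemma.

\begin{lemma}\label{lem:sczech}
Let $\varphi\colon\Z^2\to\CC$ be periodic with mean zero, and let $\Phi$ be an
indefinite rational binary quadratic form without rational linear factors. Then
\[
\lim_{t\to\infty}\sum_{ab\ne0,\ |\Phi(a,b)|<t}\frac{\varphi(a,b)}{ab}
=\lim_{t\to\infty}\sum_{0<|a|,|b|<t}\frac{\varphi(a,b)}{ab}.
\]
\end{lemma}

\begin{proof}
For fixed $t$, the left sum converges absolutely, since each large $b$ allows
boundedly many $a$, all with $|a|\asymp|b|$. By Fourier expansion and symmetry,
we may take $\varphi(a,b)=e^{2\pi i(a\alpha+b\beta)}$ with $\alpha\notin\Z$.
Let $S$ be the symmetric sum $\sum_{a\ne0}e^{2\pi ia\alpha}/a$, and define
$b_0>0$ by $|\Phi(0,b_0)|=t$.

For fixed $b$, the real $a$ with $|\Phi(a,b)|<t$ form at most two intervals. An
endpoint $a$ satisfies $|b^2-b_0^2|\ll|a|(|a|+|b|)$, and therefore
$|a|\gg\bigl||b|-b_0\bigr|$. By partial summation, the sum over $a$ is $S$ if
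$|b|<b_0$ and $0$ otherwise, up to an error
$O\bigl(1/(1+\bigl||b|-b_0\bigr|)\bigr)$. Divided by $|b|$ and summed, these
errors are $O(\log b_0/b_0)$.
\end{proof}

\begin{proposition}\label{prop:W}
For $y\notin p\cL$, the limit \eqref{eq:Lambda} exists, and
\[
W(y)=-\frac{8i\sqrt r}{\pi^2}\,\chi_{-4}(p)\,p^2\Lambda(4y).
\]
\end{proposition}

\begin{proof}
For an integer $x$, the partial fraction expansions of tangent and secant give
\[
\tan\frac{2\pi x}p=-\frac{2p}\pi\sum_a\frac1a,\qquad
\sec\frac{2\pi x}p=\chi_{-4}(p)\frac{2p}\pi\sum_a\frac{\chi_{-4}(a)}a,
\]
summed symmetrically over odd $a\equiv4x\pmod p$. With
$\kappa=-4i\chi_{-4}(p)p^2/\pi^2$, the $j$th move thus contributes
\[
\kappa\sigma_j\sum_{a,b}\frac{\chi_{-4}(a)+\chi_{-4}(b)}{ab}
\]
to $\hat\mu(y)$. Here $a$ and $b$ are odd, and congruent modulo $p$ to
$\langle4y,u_{j-1}\rangle$ and $\langle4y,u_j\rangle$. Only pairs with
$a\equiv b\pmod4$ matter.

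Let $(\omega_1,\omega_2)$ be the basis before the move. For
$w=a\omega_1+c\omega_2$, we have $\langle w,u_{j-1}\rangle=a$ and
$\langle w,u_j\rangle=a-2\sigma_jc$. The basis comes from a matrix in $\Gamma$.
Hence the relevant pairs $(a,b)=(\langle w,u_{j-1}\rangle,\langle w,u_j\rangle)$
correspond to the $w\in1+2\cL$ with $w\equiv4y\pmod{p\cL}$, and
$\chi_{-4}(a)=\theta(w)$. Also $2\sigma_j=\langle u_j,u_{j-1}\rangle$. By Lemma
\ref{lem:sczech},
\[
\hat\mu(y)=\kappa\lim_{t\to\infty}
\sum_{\substack{w\in1+2\cL,\ |N(w)|<t\\ w\equiv4y\ (p\cL)}}\theta(w)
\sum_{j=1}^l\frac{\langle u_j,u_{j-1}\rangle}
{\langle w,u_{j-1}\rangle\langle w,u_j\rangle}.
\]
The inner sum telescopes, because
\[
\frac{N(w)\langle\tilde u,u\rangle}{\langle w,u\rangle\langle w,\tilde u\rangle}
=\frac{\langle w\tau,u\rangle}{\langle w,u\rangle}
-\frac{\langle w\tau,\tilde u\rangle}{\langle w,\tilde u\rangle}.
\]
Its value is $(\phi(w)-\phi(w/\eps))/N(w)$, where
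$\phi(w)=\sqrt r\,(w-w')/(w+w')$. Now sum over the orbit of $y$, and group the
$w$ into orbits under $\eps$. Since $\phi(\eps^jw)\to\pm\sqrt r$ as
$j\to\pm\infty$, each orbit contributes $2\sqrt r\,\theta(w)/N(w)$.
\end{proof}

\begin{proposition}\label{prop:size}
Let $p\nmid2r$ be resonant, and let $\fp\mid p$. Put $Y=\cL/p\cL$ if $p$ is
inert, and $Y=\fp/p\cL$ if $p$ splits.
\begin{enumerate}
\item[(a)] All orbits modulo $\fp$ have mass zero if and only if
$\Lambda(y)=0$ for all nonzero $y\in Y$.
\item[(b)] Every orbit modulo $\fp$ has mass $O(p^{7/8})$.
\item[(c)] We have $\Lambda(1)=1+O(p^{-7/8})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $Y$ is the annihilator of $\fp$ under $\langle\,,\rangle$ modulo $p$.
For a nonzero orbit $O$ modulo $\fp$ and $y\in Y$, put
$g_O(y)=\sum_{x\in O}e^{2\pi i\langle y,x\rangle/p}$. This is constant on the
orbit of $y$. Since $\mu(0)=\hat\mu(0)=0$, Fourier inversion gives
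\begin{equation}\label{eq:inv}
W(y)=\sum_O\mu(O)g_O(y),\qquad
\mu(O)=\frac1q\sum_yW(y)\overline{g_O(y)},
\end{equation}
where the last sum is over representatives of the nonzero orbits in $Y$. With
Proposition \ref{prop:W}, this proves (a).

In \eqref{eq:Lambda}, choose representatives with $1\leqslant|w/w'|<\eps^2$.
Those with $|N(w)|<t$ fill a region of perimeter $O(\sqrt t)$. The function
$\theta$, restricted by the congruence, has period $4p$ and mean zero. Tiling
the region by periods shows that the sum of $\theta(w)\sgn N(w)$ over it is
$O(p\sqrt t)$ for $t\geqslant p^2$. So the terms with $|N(w)|\geqslant p^6$
contribute $O(p^{-2})$ to $\Lambda(y)$. For the other terms, we use that only
$O(|m|^{1/48})$ orbits have norm $m$.

If $y=1$, then all norms are $1$ modulo $p$. The elements of norm $1$ are the
$\pm\eps^j$, and $-1$ is not a power of $\eps$ modulo $p$ since $d$ is odd.
This proves (c).

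If $p$ splits and $y\in Y$, then all norms are multiples of $p$. In both the
split and the inert case, we conclude that
$\sum_y|\Lambda(y)|\ll q\,p^{-2+1/8}$, summed as in \eqref{eq:inv}. Hence
$\mu(O)\ll p^{1/8}\max_{y\ne0}|g_O(y)|$.

If $p$ splits, Parseval's identity gives $d|g_O(y)|^2\leqslant pd$. If $p$ is
inert, we use the fourth moment, as for Kloosterman sums. The elements of $O$
have a common norm $c\ne0$. For $x_1,x_2\in O$, the sum $s=x_1+x_2$ is nonzero
and $x_1x_2=cs/s'$, so $s$ determines $\{x_1,x_2\}$. Thus
$d|g_O(y)|^4\leqslant2p^2d^2$, where $d\leqslant p+1$. In both cases
$g_O(y)\ll p^{3/4}$, and (b) follows.
\end{proof}

\section{Sharpness at almost all primes}\label{sec:almost}

Example \ref{eg:34} shows that the next theorem cannot hold for every resonant
prime. We write $v_p$ for the $p$-adic valuation on $\Q$.

\begin{theorem}\label{thm:almost}
Let $r>0$ be a nonsquare integer. There is a set of primes of density zero,
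containing only finitely many primes inert in $\Q(\sqrt r)$, with the following
property. For every resonant prime $p$ outside this set, there is an even
integer $k_p$ such that
\[
v_p\bigl(\Delta_k(\sqrt r)\bigr)=-v_p(U_{k-1})<0
\qquad\text{for all }k\equiv k_p\pmod{p^2-1}.
\]
\end{theorem}

By Proposition \ref{prop:size}(b), a nonzero mass is prime to $p$ once $p$ is
large. In view of Theorem \ref{thm:orbit}(c) and \eqref{eq:vU}, we only need to
find one orbit modulo $\fp$ of nonzero mass. For large inert $p$, parts (a) and
(c) of Proposition \ref{prop:size} provide it.

For split $p$, we must show that certain linear combinations of Hecke
$L$-values rarely vanish. We compare them with random Euler products, following
the method used by Elliott \cite[Chapter 22]{elliott} for Dirichlet $L$-values.

\subsection{A family of Euler products}

Let $J$ be the group of invertible fractional ideals of $\cR$ prime to $2$, and
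let $G$ be its class group. Let $p\nmid2r$ be resonant with $(p)=\fp\fp'$, and
let $\chi$ be a character modulo $\fp'$ with $\chi(\eps)=1$ and $\chi(-1)=-1$.
Then
\begin{equation}\label{eq:Xi}
\Xi(w\cR)=\theta(w)\chi(w)\sgn N(w)
\end{equation}
defines a character of the principal ideals in $J$ prime to $\fp'$. It has
$|G|$ extensions $\Xi$ to all ideals in $J$ prime to $\fp'$, and we set $\Xi=0$
on multiples of $\fp'$. Away from $2r$, each extension is a narrow ray class
character of $K$ modulo $16r\fp'$, and it is ramified at $\fp'$. Put
\[
\Theta(\Xi)=\lim_{s\to1^+}\sum_{\fb\in J,\ \fb\subseteq\cR}
\frac{\Xi(\fb)}{(N\fb)^s}\,[\fb]\in\CC[G].
\]
Writing $w\cR=\fp\fb$, we see that the coefficient of $[\fp]^{-1}$ in
$\Theta(\Xi)$ is a nonzero multiple of $\sum_y\chi(y)\Lambda(y)$, summed over
the nonzero orbits in $\fp/p\cL$. By Proposition \ref{prop:size}(a), it thus
suffices to show that no coefficient of $\Theta(\Xi)$ vanishes.

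Below, $\fq$ denotes a prime of $K$ not dividing $2r$. By the prime ideal
theorem and Abel's theorem,
\begin{equation}\label{eq:euler}
\Theta(\Xi)=\prod_{2<\ell\mid r}\Theta^{(\ell)}(\Xi)
\prod_\fq\Bigl(1-\frac{\Xi(\fq)[\fq]}{N\fq}\Bigr)^{-1},
\end{equation}
where the $\fq$ are ordered by norm and $\Theta^{(\ell)}$ is the sum over
ideals whose norm is a power of the prime $\ell$. Each $\Theta^{(\ell)}$ is a
unit of $\CC[G]$. Indeed, $\cR\otimes\Z_\ell$ is a local ring with residue
field $\FF_\ell$, and the generators of an invertible ideal $\fb$ have additive
Haar measure $(1-1/\ell)/N\fb$. Hence $\sum1/N\fb=\ell/(\ell-1)<2$, and the
term $\fb=\cR$ dominates.

Fix a power $M\geqslant2$ of $2$, on which constants may now depend, and put
$K_M=K(e^{2\pi i/M})$. Let $\mathcal P$ be the set of degree one primes
$\fP\nmid2r$ of $K_M$ whose $M$th power residue symbol satisfies $(-1/\fP)=-1$
and $(\eps/\fP)=1$. These are exactly the primes above the split resonant
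$p\nmid2r$ with $p\equiv M+1\pmod{2M}$. We may assume that $\mathcal P$ is not
empty. It then has positive density, by Chebotarev's theorem.

Let $\mathcal F(Q)$ be the family of all $\Xi$ obtained from
$\chi=(\cdot/\fP)$ with $\fP\in\mathcal P$ and $\sqrt Q<N\fP\leqslant Q$. It
has $\asymp Q/\log Q$ members, each ray class character occurs a bounded number
of times, and the family is stable under multiplication by characters of $G$.
We write $\mathbf E_Q$ for the mean over $\mathcal F(Q)$.

We use two standard results for a fixed number field. The large sieve
\cite{huxley} states that
\[
\sum_\xi\Bigl|\sum_{N\fb\leqslant x}a_\fb\,\xi(\fb)\Bigr|^2
\ll(Q^2+x)\sum_{N\fb\leqslant x}|a_\fb|^2,
\]
where $\xi$ runs through the primitive narrow ray class characters with
conductor of norm at most $Q$. The Siegel--Walfisz theorem \cite{goldstein}
states that, for fixed $c$, the sum of a nontrivial ray class character over
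the primes of norm at most $x$ is $O(x/(\log x)^2)$, uniformly for conductors
of norm at most $(\log x)^c$.

\begin{lemma}\label{lem:tail}
For $y\geqslant2$,
\[
\limsup_{Q\to\infty}\ \mathbf E_Q\Bigl|\sum_{N\fq>y}\frac{\Xi(\fq)}{N\fq}\Bigr|
\ll y^{-1/2}.
\]
\end{lemma}

\begin{proof}
We split the sum at $z_1=(\log Q)^{10}$ and $z_2=\exp(Q^{1/4})$. The part with
$N\fq>z_2$ is $O(Q^{-1/4})$, by the Siegel--Walfisz theorem in $K$ and partial
summation.

For $y<N\fq\leqslant z_1$, we take the mean square. The diagonal contributes
$O(1/y)$. For $\fq_1\ne\fq_2$, the mean of $\Xi(\fq_1\fq_2^{-1})$ vanishes
unless $\fq_1\fq_2^{-1}=w\cR$ is principal. In that case, we detect the two
conditions defining $\mathcal P$ by characters. This leads to boundedly many
sums $\sum_\fP(\pm\eps^jw/\fP)$ over all primes of $K_M$ of norm at most $Q$,
up to $O(\sqrt Q)$. By reciprocity, each summand is a ray class character of
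$K_M$. It is ramified above $\fq_1$, and its conductor has norm $z_1^{O(1)}$.
The Siegel--Walfisz theorem in $K_M$ gives
$\mathbf E_Q\,\Xi(\fq_1\fq_2^{-1})\ll1/\log Q$. The off-diagonal terms
therefore contribute $o(1)$.

Cut the remaining range into blocks $x<N\fq\leqslant2x$, the last one possibly
incomplete, and let $T_x$ be the sum over a block. Let $\nu$ be the least
integer with $x^\nu\geqslant Q^2$. The large sieve applied to $T_x^\nu$ gives
\[
\sum_{\Xi\in\mathcal F(Q)}|T_x|^{2\nu}\ll(2x)^\nu\,\nu!\,(2/x)^\nu
\leqslant(4\nu)^\nu,
\]
with a constant independent of $\nu$. By H\"older's inequality,
$\mathbf E_Q|T_x|\ll\sqrt\nu\,Q^{-1/(3\nu)}$. If $x<Q^2$, then
$\nu\leqslant4\log Q/\log x$ and this is $O(x^{-1/12}\sqrt{\log Q})$. These
blocks contribute $O((\log Q)^{-1/3})$. The $O(Q^{1/4})$ other blocks have
$\nu=1$ and contribute $O(Q^{-1/12})$.
\end{proof}

\subsection{The limiting distribution}

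An element $g$ of the absolute Galois group of $K_M$ defines the Kummer
character $\chi_g(w)=g(w^{1/M})/w^{1/M}$ of $K^\times$. Let $\mathcal X$ be the
set of characters $\Xi$ of $J$ satisfying \eqref{eq:Xi} with $\chi=\chi_g$, for
some $g$ with $\chi_g(-1)=-1$ and $\chi_g(\eps)=1$. This is a coset of a closed
subgroup of the dual of $J$, and we give it the Haar probability measure.

The measure is invariant under changing the sign of $\Xi(\fq)$ for any one
$\fq$. Indeed, $\fq$ is unramified in $K_M$, so a suitable element $g$ of an
inertia group above $\fq$ has $\chi_g(w)=(-1)^{v_\fq(w)}$.

\begin{lemma}\label{lem:random}
For almost all $\Xi\in\mathcal X$, the product \eqref{eq:euler} converges to a
unit $\Theta$ of $\CC[G]$. For every proper linear subspace $V$ of $\CC[G]$,
the probability that $\Theta\in V$ is zero.
\end{lemma}

\begin{proof}
By the invariance just noted and Fubini's theorem, we may fix
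$\Xi_0\in\mathcal X$ and multiply the $\Xi_0(\fq)$ by independent uniform
random signs. Since $\sum(N\fq)^{-2}<\infty$, the logarithm of the product over
$\fq$ converges almost surely. This is the first claim.

Let $V$ be a subspace of least dimension for which the event $\Theta\in V$ has
positive probability. This event can be approximated in measure by events
depending on finitely many signs. So, if $N\fq$ is large, then with positive
probability $\Theta$ lies in $V$ for both choices of the sign at $\fq$.
Changing that sign from $+$ to $-$ multiplies $\Theta$ by
\[
\alpha=(1-x)(1+x)^{-1},\qquad x=\Xi_0(\fq)[\fq]/N\fq .
\]
Thus $\Theta\in V\cap\alpha^{-1}V$ with positive probability, and minimality
gives $\alpha V=V$. Then $V$ is stable under $1+\alpha=2(1+x)^{-1}$, hence
under its inverse, and hence under $[\fq]$. Every class contains infinitely
many primes, so $V$ is an ideal of $\CC[G]$. It contains a unit, so
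$V=\CC[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
For $\fb\in J$, the mean $\mathbf E_Q\,\Xi(\fb)$ tends to the mean of
$\Xi(\fb)$ over $\mathcal X$. Both are zero if $\fb$ is not principal, and for
principal $\fb$ this is Chebotarev's theorem. Let $\Theta_y$ be the product
\eqref{eq:euler} restricted to $N\fq\leqslant y$. It is a continuous function
of the restriction of $\Xi$ to a finitely generated subgroup of $J$. By Weyl's
criterion, its distribution on $\mathcal F(Q)$ tends to its distribution on
$\mathcal X$.

For each character $\eta$ of $G$, extended linearly to $\CC[G]$,
\[
\eta(\Theta)=\eta(\Theta_y)
\exp\Bigl(\sum_{N\fq>y}\frac{(\Xi\eta)(\fq)}{N\fq}+O(1/y)\Bigr).
\]
Let $Q\to\infty$ and then $y\to\infty$. Lemma \ref{lem:tail} shows that the
distribution of $\Theta$ on $\mathcal F(Q)$ tends to its distribution on
$\mathcal X$. The union of the coordinate hyperplanes of $\CC[G]$ is closed,
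and has probability zero by Lemma \ref{lem:random}. So only $o(Q/\log Q)$
members of $\mathcal F(Q)$ give a vanishing coefficient.

For each $M$, the exceptional split primes with $p\equiv M+1\pmod{2M}$ thus
have density zero. The primes $p\equiv1\pmod{2^j}$ have density $2^{1-j}$, and
letting $j\to\infty$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:unbounded}
Let $r>0$ be a nonsquare integer. Every prime that occurs to unbounded powers
in the denominators of the $\cB_k(\sqrt r)$ is resonant. Conversely, every
resonant prime outside a set of density zero occurs to unbounded powers. These
primes have positive lower density.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:vsc} and Remark \ref{rk:two}. The
second follows from Theorem \ref{thm:orbit}(b), since the proof of Theorem
\ref{thm:almost} produced an orbit of nonzero mass.

It remains to see that resonant primes have positive lower density. Let $\ell$
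be a large prime. Then $(\eps^\ell-1)/(\eps-1)$ is not a unit, and a prime
$\fp$ dividing it has either $d=\ell$, or $d=1$ and $p=\ell$. So there is a
resonant $p\nmid2r$. Let $M$ be the largest power of $2$ dividing $q-1$. The
Frobenius class of $p$ in the Galois extension $K(e^{\pi i/M},\eps^{1/M})$ of
$\Q$ determines $q$ modulo $2M$, and whether $\eps$ is an $M$th power modulo
$\fp$. Hence all primes in the same class are resonant, and Chebotarev's
theorem applies.
\end{proof}

\begin{example}
If $\cR$ has class number one, then $\Theta(\Xi)$ is a single nonzero number by
\eqref{eq:euler}. The same reasoning applies to inert $p$, with $\chi$ a
character modulo $p$. So every resonant $p\nmid2r$ occurs to unbounded powers.
This is the case for $r=2$, where the $U_n$ are the Pell numbers
$1,5,29,169,985,\dots$ of odd index. The primes that occur to unbounded powers
in the denominators of the $\cB_k(\sqrt2)$ are exactly the prime factors of
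these numbers.
\end{example}

\section{Conclusion}

The denominator of $\cB_k(\sqrt r)$, for a nonsquare integer $r$, has two
sources. One is a squarefree part of von Staudt--Clausen type, which departs
from the classical pattern only at inert primes. The other is $U_{k-1}$, whose
contribution is governed by partial Hecke $L$-values. Theorems \ref{thm:vsc}
and \ref{thm:orbit}, with Remark \ref{rk:two}, give the polar part at every
prime.

Three questions remain open. We do not know whether the exceptional set in
Theorem \ref{thm:almost} can be infinite. We have proved that theorem only for
integral $r$, although Theorems \ref{thm:int} and \ref{thm:orbit} apply to all
real quadratic $\tau$. Finally, for fixed $r$ our lower bounds treat one prime
at a time, and they do not show that the denominator of $\cB_k(\sqrt r)$ grows
exponentially with $k$, as $U_{k-1}$ does.

\end{document}
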